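# Poisson kernels are bell-shaped: a proof by counting nodal domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki proved that the Poisson kernel of an elliptic operator in the half-plane, with coefficients depending only on the vertical variable, is weakly bell-shaped. We give a short real-variable proof in the same generality. By the maximum principle and planarity, the $n$th differences of the two Poisson kernels of a strip have at most $2n$ sign changes between them. By Rolle's theorem each has at least $n$. Hence each has exactly $n$.

## 1. Introduction

### The theorem

Let $R\in(0,\infty]$, let $a$ be a locally finite nonnegative measure on $[0,R)$, and let $b$ be a real, locally square-integrable function on $[0,R)$. Consider

$$L=\bigl(a(dy)+b(y)^2dy\bigr)\partial_{xx}+2b(y)\partial_{xy}+\partial_{yy}$$

in $\mathbb R\times(0,R)$, with zero boundary condition at $y=R$ if $R<\infty$. We write $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$ and $y/\infty=0$.

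We use the definition of the Poisson kernel from [8]. For each real $\xi$ there is a unique bounded, locally absolutely continuous function $\varphi=\varphi_\xi$ on $[0,R)$, with $\varphi'$ of locally bounded variation there, such that

$$\varphi''=\xi^2\varphi\,a(dy)+(\xi^2b^2\varphi-2i\xi b\varphi')\,dy\quad\text{on }(0,R),\tag{1}$$

$\varphi(0)=1$, and $\varphi(R-)=0$ if $R<\infty$. The $L$-harmonic extension $u$ of $f\in L^2(\mathbb R)$ is given by $\hat u(\xi,y)=\varphi_\xi(y)\hat f(\xi)$ [7, Theorem 3.1 and Lemma 4.1]. The *Poisson kernel* is $P_{(x,y)}(x')=P_y(x-x')$, where $P_y$ is the measure with $\hat P_y(\xi)=\varphi_\xi(y)$. These facts serve only to define the kernel. The existence of the measure $P_y$ is part of what we prove.

Let $S(f)$ be the number of sign changes of $f:\mathbb R\to\mathbb R$, that is, the supremum of all $m$ for which there are $x_0<\dots<x_m$ with $f(x_{j-1})f(x_j)<0$ for $1\le j\le m$. A smooth function $f\ge0$, $f\not\equiv0$, is *bell-shaped* if it tends to $0$ at $\pm\infty$ and $S(f^{(n)})=n$ for all $n\ge0$. A finite measure is *weakly bell-shaped* if its convolution with $\gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ is bell-shaped for all $t>0$. Both properties are invariant under translation and reflection.

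**Theorem** (Kwaśnicki [8, Theorem 1.1]). *For every $y\in[0,R)$ there is a finite nonnegative measure $P_y$ with $\hat P_y(\xi)=\varphi_\xi(y)$, and it is weakly bell-shaped. If it has a smooth density, that density is bell-shaped.*

### Previous work

The special case of hitting times of one-dimensional diffusions is due to Jedidi and Simon [5], who used a factorisation of Yamazato [14]. To my knowledge, the only earlier proof of the full theorem is that of [8]. It factorises $\varphi_\xi(y)$ and then has three parts.

1. One factor is the transform of a Pólya frequency function. This uses the complex zeros and the growth of a fundamental solution of (1), with the theorems of Hadamard, Lindelöf and Borel on entire functions.
2. The other factor is the transform of an absolutely monotone-then-completely monotone function. This uses spectral theory from [3, 7] and the representation theory of Rogers functions.
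3. Convolutions of these two kinds of functions are weakly bell-shaped, by [6]; see also [10].

Wszoła [13] proved a lattice analogue through a corresponding factorisation. Kwaśnicki [9] recently used the factorisation to prove a converse for a larger class of diffusions.

### What is new

The proof below uses none of these three parts, and no factorisation or complex analysis. It also gives a geometric reason for the theorem, for which, according to [8], no intuitive explanation seemed to be available.

The idea is to cut the half-plane down to a strip and to **count sign changes on both edges at once**. The $n$th horizontal difference of the Green function has $n+1$ poles, and so at most $n+1$ nodal domains. In the plane, these can produce at most $2n$ sign changes along the two edges. Rolle's theorem forces $n$ of them onto the upper edge, which leaves at most $n$ for the lower edge.

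Section 3 carries this out for coefficients concentrated on finitely many horizontal lines, where the Green function is continuous and elementary. Section 4 passes to arbitrary $a,b,R$ with a single estimate. Beyond basic real and Fourier analysis, we use only the Jordan curve theorem for polygons and Lévy's continuity theorem.

The individual tools are classical. The maximum principle is combined with planarity in, for example, [1, 4]. The count of letters in Step 2 below is the bound for Davenport–Schinzel sequences of order two [2]. Approximation by point masses comes from the Stieltjes–Krein theory of strings. The shear and the convexity of $|\varphi|^2$ in Section 4 appear in [7], and (8) is the usual quasi-derivative form of an equation with a singular potential [12]. We prove everything we need of these.

## 2. Sign changes

Write $\Delta_hf(x)=f(x+h)-f(x)$ for $h>0$. The following facts are well known; (c) is Laguerre's rule of signs [11, Part V].

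**Lemma 1.**

*(a) If $f_j\to f$ pointwise and $S(f_j)\le n$ for all $j$, then $S(f)\le n$.*

*(b) Let $f\not\equiv0$ tend to $0$ at $\pm\infty$. Then $S(\Delta_h^nf)\ge n$. If $f$ is differentiable, then $S(f')\ge S(f)+1$.*

*(c) If $f$ is bounded and continuous, then $S(f*\gamma_t)\le S(f)$.*

*Proof.* (a) Finitely many strict inequalities for $f$ also hold for $f_j$ when $j$ is large.

(b) Suppose $f$ has nonzero values of alternating signs at $x_0<\dots<x_m$. These points cut $\mathbb R$ into $m+2$ intervals, over which the increments of $f$ alternate in sign. Hence $S(f')\ge m+1$. The same argument works for sequences and their differences. Apply it $n$ times, starting from the sequence $(f(x+jh))_{j\in\mathbb Z}$ with $f(x)\ne0$.

(c) We have $(f*\gamma_t)(x)=\gamma_t(x)\Lambda(x/(2t))$, where

$$\Lambda(z)=\int e^{zs}f(s)e^{-s^2/(4t)}\,ds .$$

If $S(f)=m<\infty$, choose $c_1,\dots,c_m$ so that $f(s)\prod_j(s-c_j)$ does not change sign. Then $\prod_j(\partial_z-c_j)\Lambda$ does not change sign either. By the mean value theorem, each operator $\partial_z-c=e^{cz}\partial_ze^{-cz}$ removes at most one sign change. So $S(\Lambda)\le m$. ∎

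## 3. Coefficients concentrated on finitely many lines

Fix nodes $0=y_0<y_1<\dots<y_N=r$, an interior node $\ell$, and numbers $\alpha_k>0$, $\beta_k\in\mathbb R$ for $0<k<N$. We first construct the Green function, with pole at $(0,\ell)$, of the operator

$$\partial_{yy}+\sum_k\delta_{y_k}(dy)\,(\alpha_k\partial_{xx}-\beta_k\partial_x)$$

in the strip $\mathbb R\times[0,r]$. Write $[G']_k=G'(y_k+)-G'(y_k-)$, and let $\|\cdot\|$ be the norm of $L^2(0,r)$.

For $\xi\in\mathbb R$ we seek a continuous function $G=G_\xi$ on $[0,r]$, affine between nodes and zero at $0$ and $r$, such that

$$(\alpha_k\xi^2+i\beta_k\xi)\,G(y_k)-[G']_k=\mathbf 1_{\{y_k=\ell\}},\qquad 0<k<N.\tag{2}$$

This is a square linear system for the values $G(y_k)$. Multiplying its left side by $\overline{G(y_k)}$, summing over $k$ and taking the real part gives

$$\xi^2\sum_k\alpha_k|G(y_k)|^2+\|G'\|^2,$$

which is positive unless $G=0$. So (2) has a unique solution, and this solution satisfies $\|G'\|^2\le\operatorname{Re}G(\ell)$. Together with the Cauchy–Schwarz inequality, this gives

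$$|G(y)|\le\sqrt y\,\|G'\|,\qquad \|G'\|\le\sqrt\ell.\tag{3}$$

The matrix of (2) is polynomial in $\xi$, with leading term $\xi^2\operatorname{diag}(\alpha_k)$. Hence $G_\xi(y_k)$ is a rational function of $\xi$ that has no real poles and is $O(\xi^{-2})$ at infinity. Also $G_{-\xi}=\overline{G_\xi}$. Therefore

$$g(x,y)=\frac1{2\pi}\int e^{i\xi x}G_\xi(y)\,d\xi$$

is real and continuous on the closed strip, affine in $y$ between nodes, and zero on both edges. By partial fractions, it decays exponentially as $|x|\to\infty$. By (2),

$$\alpha_kg_{xx}-\beta_kg_x+[g_y]_k=0\quad\text{at all points }(x,y_k)\ne(0,\ell),\ \ 0<k<N.\tag{4}$$

This holds at first in the sense of distributions in $x$. Since $[g_y]_k$ is continuous, $g(\cdot,y_k)$ is $C^2$ away from the pole, and (4) holds classically.

The Poisson kernels of the lower and upper edges are

$$p(x)=g_y(x,0+)=\frac{g(x,y_1)}{y_1},\qquad q(x)=-g_y(x,r-)=\frac{g(x,y_{N-1})}{r-y_{N-1}}.$$

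Thus $\hat p(\xi)=G_\xi'(0+)$ and $\hat q(\xi)=-G_\xi'(r-)$. Since $G_0(y)=\min(y,\ell)-y\ell/r$, we have

$$\int q(x)\,dx=\frac\ell r>0.\tag{5}$$

The next proposition is the heart of the proof.

**Proposition 2.** *We have $p,q\ge0$, and $S(\Delta_h^np)\le n$ for all $n\ge0$ and $h>0$.*

*Proof.* Let $v=\Delta_h^ng$, with differences taken in $x$. Then $v$ satisfies (4) except at the $n+1$ *poles* $(-jh,\ell)$, $0\le j\le n$. A *nodal domain* is a connected component of the open set $\{v\neq0\}$.

**Step 1. Every nodal domain contains a pole.** Let $D$ be a nodal domain. Replacing $v$ by $-v$ if necessary, assume $v>0$ in $D$. As $v$ vanishes on $\partial D$ and at infinity, it attains its maximum over $D$ on a nonempty compact subset of $D$. Let $(x,y)$ be a lowest point of this subset.

The piecewise affine function $v(x,\cdot)$ has positive slope just below $y$ and nonpositive slope just above $y$. So $y$ is an interior node $y_k$, and $[v_y]_k<0$ at $x$. If $(x,y)$ were not a pole, we would also have $v_x=0$ and $v_{xx}\le0$ there, contradicting (4).

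Thus there are at most $n+1$ nodal domains. For $n=0$ this shows that $g$ does not change sign. By (5), $g\ge0$, and so $p,q\ge0$.

**Step 2. Counting along the boundary.** Suppose that $\Delta_h^np$ has nonzero values of alternating signs at $m+1$ points, and mark these points on the lower edge. By (5) and Lemma 1(b), $\Delta_h^nq$ has nonzero values of alternating signs at some $n+1$ points. Mark these on the upper edge. Near the lower and upper edges, respectively,

$$v(x,y)=y\,\Delta_h^np(x),\qquad v(x,y)=(r-y)\,\Delta_h^nq(x).$$

So each marked point is an end of a short open vertical segment lying in a nodal domain of the corresponding sign. List these domains, going from left to right along the lower edge and then from right to left along the upper edge. We obtain a word $D_1D_2\dots D_M$ with at most $n+1$ distinct letters. It has at least $m+n$ *changes*, that is, indices $j$ with $D_j\ne D_{j+1}$.

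The word contains no pattern $D\dots D'\dots D\dots D'$ with $D\ne D'$. Otherwise we could join the first and third of these marked points by a polygonal arc through $D$, and the second and fourth by one through $D'$. These would be disjoint arcs in a large rectangle $[-K,K]\times[0,r]$ whose ends alternate along its boundary. The Jordan curve theorem forbids this.

Consequently, at each change $j$, either $D_{j+1}$ occurs for the first time or $D_j$ occurs for the last time. Indeed, if neither held, the word would contain $D_{j+1}\dots D_jD_{j+1}\dots D_j$. There are at most $n$ first occurrences after position $1$, and at most $n$ last occurrences before position $M$. Hence $m+n\le2n$, that is, $m\le n$. ∎

## 4. General coefficients

Fix $\ell\in(0,R)$ and put

$$A(y)=a((0,y]),\qquad B(y)=\int_0^yb(s)\,ds,\qquad w_\xi(y)=e^{i\xi B(y)}\varphi_\xi(y).$$

The factor $e^{i\xi B}$ corresponds to a horizontal shear of the strip.

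Given $r\in(\ell,R)$ and $\varepsilon>0$, choose real step functions $\tilde A,\tilde b$ on $[0,r]$, with $\tilde A$ nondecreasing, such that

$$\|A-\tilde A\|<\varepsilon,\qquad\|b-\tilde b\|<\varepsilon.$$

Take as interior nodes $y_k$ all their jump points together with $\ell$. Let $\alpha_k$ and $\beta_k$ be the jumps of $\tilde A$ and $\tilde b$ at $y_k$. After slightly increasing each $\alpha_k$, we may assume that all $\alpha_k>0$. Let $G,p,q$ be the corresponding functions from Section 3.

**Lemma 3.** *For every real $\xi$,*

$$|w_\xi(\ell)-\hat p(\xi)|\le\frac\ell r\sqrt{1-\frac rR}+2\varepsilon\sqrt\ell\,(\xi^2+|\xi|).\tag{6}$$

*Proof.* Write $w=w_\xi$, so that $w'=e^{i\xi B}(\varphi'+i\xi b\varphi)$. By (1) and the product rule, the function $\rho=|w|^2=|\varphi|^2$ satisfies

$$\rho''=2|\varphi'|^2dy+2\operatorname{Re}(\bar\varphi\varphi'')=2|w'|^2dy+2\xi^2\rho\,a(dy).$$

So $\rho$ is convex. It is also nonnegative and bounded, with $\rho(0)=1$, and $\rho(R-)=0$ if $R<\infty$. Hence $\rho$ is nonincreasing, and

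$$|w(y)|^2\le1-\frac yR,\qquad 2\int_0^ry|w'|^2dy\le\int_{(0,r)}y\,\rho''(dy)=r\rho'(r-)-\rho(r)+1\le1.\tag{7}$$

Set $Q=\xi^2A+i\xi b$ and $\tilde Q=\xi^2\tilde A+i\xi\tilde b$. By (1),

$$(e^{i\xi B}\varphi')'=\xi^2w\,a(dy)-i\xi bw'\,dy.$$

Subtracting $\xi^2(Aw)'=\xi^2w\,a(dy)+\xi^2Aw'\,dy$, we get

$$(w'-Qw)'=-Qw'.\tag{8}$$

Multiply (8) by $G$, which vanishes at $0$ and $r$, and integrate by parts:

$$\int_0^rw'G'\,dy=\int_0^rQ\,(wG)'\,dy.$$

On the other hand, $G'$ and $\tilde Q$ are constant between nodes, and $\tilde Q$ jumps by $\alpha_k\xi^2+i\beta_k\xi$ at $y_k$. So summation by parts and (2) give

$$\begin{aligned}\int_0^rw'G'\,dy&=w(r)G'(r-)-G'(0+)-\sum_kw(y_k)[G']_k\\&=-w(r)\hat q(\xi)-\hat p(\xi)+w(\ell)+\int_0^r\tilde Q\,(wG)'\,dy.\end{aligned}$$

Comparing the two expressions, we find

$$w(\ell)-\hat p(\xi)=w(r)\hat q(\xi)+\int_0^r(Q-\tilde Q)(wG)'\,dy.$$

Since $q\ge0$, (5) and (7) bound the first term on the right by $(\ell/r)\sqrt{1-r/R}$. For the second, $\|Q-\tilde Q\|\le\varepsilon(\xi^2+|\xi|)$, while (3) and (7) give

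$$\|(wG)'\|\le\|wG'\|+\|w'G\|\le\bigl(1+\|\sqrt y\,w'\|\bigr)\|G'\|\le2\sqrt\ell .$$

The Cauchy–Schwarz inequality now yields (6). ∎

## 5. Proof of the theorem

For $y=0$ we have $P_0=\delta_0$. The Gaussian $\gamma_t$ is bell-shaped by Lemma 1(b), because $\gamma_t^{(n)}/\gamma_t$ is a polynomial of degree $n$.

Now let $y=\ell\in(0,R)$. Apply Section 4 with $r_j\uparrow R$ and $\varepsilon_j\to0$, obtaining kernels $p_j\ge0$. By (6), $\hat p_j(\xi)\to w_\xi(\ell)$ locally uniformly in $\xi$, whether $R$ is finite or not. By Lévy's continuity theorem, $p_j(x)\,dx$ converges weakly to a finite nonnegative measure $\mu$ with $\hat\mu(\xi)=w_\xi(\ell)$. Its mass is $\varphi_0(\ell)=1-\ell/R>0$. The translate $P_\ell=\mu*\delta_{B(\ell)}$ has Fourier transform $\varphi_\xi(\ell)$, so it suffices to prove the assertions for $\mu$.

Let $f=\mu*\gamma_t$. Then $\Delta_h^nf$ is the pointwise limit of $(\Delta_h^np_j)*\gamma_t$. By Proposition 2 and Lemma 1(c), (a),

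$$S(\Delta_h^nf)\le n\qquad\text{for all }n\ge0,\ h>0.\tag{9}$$

If instead $f$ is a smooth density of $\mu$, then $\mu*\gamma_t\to f$ pointwise as $t\to0$, so (9) holds for this $f$ too.

In both cases $f$ is smooth, nonnegative, integrable and not identically zero. Since $h^{-n}\Delta_h^nf\to f^{(n)}$ as $h\to0$, (9) gives $S(f^{(n)})\le n$ for every $n$. In particular, each $f^{(n)}$ is monotone near $\pm\infty$, so it has limits there in $[-\infty,\infty]$. These limits are zero, because $f$ is integrable. Lemma 1(b) now gives $S(f^{(n)})\ge n$ by induction. Hence $f$ is bell-shaped. ∎
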